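\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}{\noindent{\it Proof:}\quad}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Even Vassiliev invariants and the cohomology\\ of the cubical knot complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kofman and Lin proved that a Vassiliev invariant can be nontrivial in the cohomology of their cubical knot complex $CK$ only if its order is even and equal to the dimension, and they asked whether the converse holds. We prove that it does: for the complex $CK_0$ of ordered singular knots in any oriented 3-manifold, and for the complex $CK_b$ of based singular knots in any simply connected one. In the simply connected case, the resulting classes generate a polynomial subalgebra of $H^*(CK_0)$. We also show that for $\R^3$ these classes fail to span $H^n(CK,D)$ for every $n\ge3$, where $D$ is the degenerate subcomplex, and that $H^n(CK_0,D)$ is infinite-dimensional for every odd $n\ge3$. This answers a second question of Kofman and Lin.
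\end{abstract}

\tableofcontents

\section{Introduction}

Vassiliev \cite{V} obtained his knot invariants from the topology of the space of singular knots. Birman and Lin \cite{BL} and Bar-Natan \cite{BN} then recast them in terms of resolutions of double points. The $2^n$ resolutions of a knot with $n$ double points are the vertices of a cube. Such cubes were studied by Fenn, Rourke and Sanderson \cite{FRS} and by Matveev and Polyak \cite{MP}, and a related chain complex for braids was used by Hutchings \cite{Hu}. For an oriented 3-manifold $M^3$, Kofman and Lin \cite{KL} glued the cubes into two CW-complexes. In $CK_0$ the double points are ordered arbitrarily, and in $CK_b$ their order comes from a base point on the knot. We write $CK$ for either one, and $D$ for the chain subcomplex of degenerate singular knots.

A Vassiliev invariant defines a cochain on $CK$ in each dimension. The main result of \cite{KL} says that, when $\pi_1(M^3)=\pi_2(M^3)=1$, an invariant of order $N$ can be nontrivial in $H^n(CK,D)$ only if $n=N$ and $N$ is even (Corollary 5.18; we use the numbering of the arXiv version). Their Question 5.19 asks for the converse. A theorem of Yasuhara gives it for invariants which are nonzero on some chord diagram with all chords doubled, and this covers the coefficients of the Conway polynomial \cite[Theorem 5.20, Corollary 5.21]{KL}. We know of no later progress on the question.

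In this paper we prove the converse for all Vassiliev invariants and for both complexes. Thus, if $M^3$ is simply connected and $\V_n$ is the space of invariants of order at most $n$, the natural map
\[ \gamma:\V_{n}/\V_{n-1}\longrightarrow H^{n}(CK,D;\Q) \]
is injective for every even $n$. For $CK_0$ the argument is short and works in every oriented 3-manifold. The difficulty lies in $CK_b$, where double points cannot be relabeled. There we construct cycles from the centrality of the full twist. The value of an invariant on such a cycle is its value on a union of small trees, except that certain commutators have become anticommutators. Modulo 2 the two agree, and a parity argument shows that no invariant of even order vanishes on all the cycles.

It is natural to hope that $\gamma$ is an isomorphism, a possibility raised in \cite[Section 5.2]{KL}. We show that for $\R^3$ it is not onto in any dimension $n\ge 3$. In particular, the odd-dimensional groups are nonzero, which answers Question 5.24 of \cite{KL}, and for $CK_0$ they are infinite-dimensional. We also determine the subalgebra of $H^*(CK_0)$ generated by the image of $\gamma$. Injectivity for $CK_b$ remains open when $\pi_1(M^3)\neq1$ and $n\ge4$, a case outside the hypotheses of \cite{KL}.

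The plan of the paper is the following. Section \ref{complexes} recalls the knot complexes and weight systems. In Section \ref{cycles} we construct cycles in $CK_b$ and evaluate invariants on them (Proposition \ref{cycle}). Section \ref{main} contains the main result (Theorem \ref{iff}) and, in Subsection \ref{cup}, the computation of the cup product algebra (Theorem \ref{poly}). In Section \ref{other} we find classes which do not come from Vassiliev invariants (Theorems \ref{notonto} and \ref{infinite}), and we apply them to the mirror map.

\section{The knot complexes $CK(M^3)$}\label{complexes}

\subsection{Chain complexes of singular knots}

An $n$-singular knot is a directed circle immersed in $M^3$ with $n$ transverse double points, taken up to rigid vertex isotopy. Following \cite{KL}, let $X^0_n$ be the set of $n$-singular knots with double points labeled $1,\dots,n$. Let $X^b_n$ be the set of $n$-singular knots with a base point away from the double points, and let $X_n^{b,0}$ be the set of those with both structures. A knot in $X_n^b$ has a \emph{natural ordering}: its double points are labeled in the order in which they are first met, starting from the base point.

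Let $C_n(X)$ be the rational vector space on any one of these sets. Write $\dd_iK$ for the positive resolution of the $i$th double point of $K$ minus the negative resolution, both with the induced ordering, and put
\[ \del K=\sum_{i=1}^n(-1)^{i+1}\dd_iK . \]
Then $C_*(X^0)$ and $C_*(X^b)$ are the cellular chain complexes of $CK_0$ and $CK_b$. There are chain maps \cite[Section 2]{KL}
\[ C_*(X^{b,0})\xrightarrow{\ p_b\ }C_*(X^b)\xrightarrow{\ \iota\ }C_*(X^0). \]
The map $p_b$ replaces the given ordering by the natural one and multiplies by the sign of the permutation relating them. The map $\iota$ keeps the natural ordering and forgets the base point.

A singular knot $K$ is \emph{degenerate} if $\dd_iK=0$ for some $i$. The cochains which vanish on degenerate knots form the complex $C^*(CK,D)$. All cohomology has rational coefficients.

Extend a knot invariant $v$ with values in $\Q$ to singular knots by the rule $v(K)=v(\dd_iK)$. The result does not depend on $i$, on the ordering, or on the base point. Its restriction to $n$-singular knots is a cochain $v^{(n)}\in C^n(CK,D)$, and the formula for $\del$ gives
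\begin{equation}\label{delta}
\delta v^{(n)}=\begin{cases}v^{(n+1)}&\text{if $n$ is even,}\\ 0&\text{if $n$ is odd.}\end{cases}
\end{equation}
This is the computation of \cite[Lemmas 5.14, 5.15, 5.17]{KL}. The \emph{order} of a Vassiliev invariant $v$ is the least $N$ with $v^{(N+1)}=0$. For $v\in\V_n$ we put $\gamma(v)=[v^{(n)}]$.

\subsection{Weight systems and forests}\label{weights}

Suppose that $M^3$ is simply connected, and let $v\in\V_n$. Two singular knots with the same chord diagram are related by isotopies and crossing changes. Hence $v^{(n)}$ is a function $W$ of the chord diagram, called the \emph{weight system} of $v$. We use the following standard facts \cite{BN}.

\begin{enumerate}
\item $W$ satisfies the 4T relation. It vanishes on every diagram with an \emph{isolated} chord, that is, a chord which crosses no other.
\item $W$ extends to Jacobi diagrams of degree $n$ so as to satisfy the STU, AS and IHX relations. The STU relation says that the two ways of ordering two adjacent legs differ, up to sign, by the diagram in which these legs meet at a new trivalent vertex carrying a single leg.
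\item Connected sum of circular chord diagrams is well defined modulo 4T.
\end{enumerate}

We draw diagrams on a line, and evaluate $W$ after closing the line to a circle. A \emph{forest} is a Jacobi diagram whose components, with the line removed, are trees. A tree of degree $d$ has $d+1$ legs and $d-1$ trivalent vertices, so a chord diagram is a forest of trees of degree 1. If $W$ takes integer values on chord diagrams, then by STU it takes integer values on forests.

\section{Constructing cycles in $CK_b$}\label{cycles}

\subsection{Cycles of singular string links}

Consider singular string links on $m$ upward strands, with ordered double points, up to rigid vertex isotopy fixing the ends. Their integer combinations form a graded ring under stacking. In a product $yz$, the factor $y$ lies below $z$ and its double points come first. The operator $\del$ is defined as before, and
\[ \del(yz)=(\del y)z+(-1)^{\deg y}\,y\,(\del z). \]
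The \emph{symbol} of a chain is the corresponding combination of ordered chord diagrams on $m$ strands. The symbol of a product is the product of the symbols.

Let $\mathcal F_m$ be the free associative ring on generators $\xi_{ij}=\xi_{ji}$, where $i\ne j$ lie in $\{1,\dots,m\}$. We identify a word $\xi_{i_1j_1}\cdots\xi_{i_nj_n}$ with the ordered diagram whose $a$th chord joins strands $i_a$ and $j_a$ at height $a$. Brackets denote $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$.

\begin{defn}
An element of $\mathcal F_m$ is \emph{realizable} if it is the symbol of a cycle.
\end{defn}

The realizable elements form a subring. Moreover, an element which is realizable on a subset of the strands is realizable on all $m$ strands, since placing unknotted strands behind a string link is a chain map.

For a set $S=\{i,j,k\}$ of three strands and a strand $s\notin S$, define
\[ T_S=\{\xi_{ij},\xi_{ik}\}+\{\xi_{ij}+\xi_{ik},\xi_{jk}\},\qquad
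U_{S,s}=[\xi_{is}+\xi_{js}+\xi_{ks},T_S]. \]

\begin{lem}\label{realize}
The elements $\xi_{ij}^2$, $T_S$ and $U_{S,s}$ are realizable.
\end{lem}

\pf For a set $R$ of strands, let $\xi_R$ be the sum of the $\xi_{ij}$ over all pairs in $R$. Work with string links on the strands of $R$, and let $\Theta$ be the positive full twist. It commutes with every singular string link, as one sees by rotating the string link rigidly through a full turn.

Write $\Theta$ as a positive word for the half twist followed by the same word read backwards. Any two strands cross exactly once in the second half, and changing all the crossings there gives the trivial braid. Change them one at a time, and let $\eta_R$ be the sum of the 1-singular braids met along the way. Then $\del\eta_R=\Theta-1$, and the symbol of $\eta_R$ is $\xi_R$.

Since $\Theta$ is central, $\del(\eta_R^2)=[\Theta-1,\eta_R]=0$. Likewise, if $z$ is a cycle of even degree on the strands of $R$, then $\del[\eta_R,z]=[\Theta-1,z]=0$. Therefore $\xi_R^2$ is realizable, and so is $[\xi_R,x]$ for every element $x$ of even degree which is realizable on $R$. The lemma follows from the identities
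\[ T_S=\xi_S^2-\xi_{ij}^2-\xi_{ik}^2-\xi_{jk}^2,\qquad
U_{S,s}=[\xi_{S\cup\{s\}},T_S]-[\xi_S,T_S]. \]
\eop

\begin{rmk}\rm
The element $\xi_{ij}^2$ is one of Yasuhara's doubled chords. The element $T_S$ comes from the sphere surrounding a triple point, which appears in \cite[Section 3.2]{KL}. The element $U_{S,s}$ is modeled on the bracket of a point with a triple in the homology of non-3-equal configuration spaces \cite{DT}.
\end{rmk}

\subsection{Evaluating invariants on the cycles}

Place a string link in a ball in $M^3$. Using fixed disjoint arcs, join the top of strand $i$ to the bottom of strand $i+1$ for $i<m$, and join the top of strand $m$ to the bottom of strand 1. Put the base point on this last arc and apply $p_b$. We obtain a chain map $z\mapsto\hat z$ into $C_*(X^b)$.

In the closure, the chord $\xi_{ij}$ is first met on strand $\min(i,j)$. So for a word $\xi_{i_1j_1}\cdots\xi_{i_nj_n}$ with all $i_a<j_a$, the sign introduced by $p_b$ is
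\begin{equation}\label{sign}
(-1)^{\#\{a<b\;:\;i_a>i_b\}} .
\end{equation}

We keep track of this sign with a Clifford algebra. Let $\mathcal E_m$ be the ring generated by anticommuting elements $e_1,\dots,e_m$ with $e_i^2=1$. The products with strictly increasing indices form a basis. Let $\lambda:\mathcal E_m\to\Z$ be the linear map sending each basis element to 1. Then $\lambda(e_{i_1}\cdots e_{i_n})$ equals (\ref{sign}).

Let $\mathcal A_m$ be the ring generated by elements $t_{ij}=t_{ji}$, subject to
\begin{equation}\label{4T}
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0\qquad(i,j,k,l\text{ distinct}).
\end{equation}
A weight system $W$ of degree $n$ defines a linear function on the degree $n$ part of $\mathcal A_m$, by reading words as chord diagrams and closing them up as above. Define a ring homomorphism into the ordinary tensor product,
\[ \Phi:\mathcal F_m\to\mathcal A_m\otimes\mathcal E_m,\qquad \Phi(\xi_{ij})=t_{ij}\otimes e_{\min(i,j)} . \]
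If $M^3$ is simply connected, $v\in\V_n$, and $z$ has symbol $x\in\mathcal F_m$ of degree $n$, then
\begin{equation}\label{evaluate}
v(\hat z)=W\big((1\otimes\lambda)\Phi(x)\big).
\end{equation}

\begin{lem}\label{Phi}
Let $S=\{p,j,k\}$ with $p<j<k$, and put $Q_S=\{t_{pj},t_{pk}\}$. Then
\[ \Phi(T_S)=Q_S\otimes1,\qquad \Phi(U_{S,s})=\sum_{i\in S}\alpha_i\otimes e_{\min(i,s)}, \]
where $\alpha_i=[t_{is},Q_S]$. Moreover, $\alpha_p+\alpha_j+\alpha_k=0$.
\end{lem}

\pf Since $e_p^2=1$ and $e_je_p=-e_pe_j$, we have
\[ \Phi(T_S)=\{t_{pj},t_{pk}\}\otimes1+[t_{pj}+t_{pk},t_{jk}]\otimes e_pe_j , \]
and the last term vanishes by (\ref{4T}). The formula for $\Phi(U_{S,s})$ follows. By (\ref{4T}) again, $t_{ps}+t_{js}+t_{ks}$ commutes with $t_{pj}$ and $t_{pk}$, and hence with $Q_S$.
\eop

\begin{defn}\label{special}
A forest is \emph{special} if all its components have degree 2 or 3, and those of degree 3 can be grouped into pairs so that:
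\begin{itemize}
\item[$(i)$] the legs of different pairs lie in disjoint intervals of the line;
\item[$(ii)$] the legs $p_1<\dots<p_4$ and $q_1<\dots<q_4$ of the two members of a pair satisfy
\[ p_1<q_1<p_2<p_3<p_4<q_2<q_3<q_4 . \]
\end{itemize}
There is no condition on the legs of the components of degree 2.
\end{defn}

\begin{prop}\label{cycle}
Suppose $M^3$ is simply connected. Let $G$ be a special forest of degree $n$ with $r$ pairs. There is a cycle $z_G\in C_n(X^b)$ with the following property. If the weight system $W$ of $v\in\V_n$ takes integer values, then $2^{-r}v(z_G)$ is an integer congruent to $W(G)$ modulo 2.
\end{prop}

\pf Number the legs of $G$ from 1 to $m$ along the line, and assign one strand to each leg.

Consider a component of degree 2 with legs $S=\{p<j<k\}$. By STU it equals $\pm[t_{pj},t_{pk}]$, which is congruent to $Q_S$ modulo 2. We associate $T_S$ to it.

Consider a component of degree 3. Let $p$ be its first leg, $s$ the leg which shares a trivalent vertex with $p$, and $j<k$ the other two legs. Put $S=\{p,j,k\}$. By STU the component equals $\pm[t_{ps},[t_{pj},t_{pk}]]$, which is congruent to $\alpha_p=[t_{ps},Q_S]$ modulo 2. We associate $U_{S,s}$ to it.

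Let $x$ be the product of all these elements, in the following order: first the $T_S$, and then the pairs from left to right, with the member having legs $p_1,\dots,p_4$ first in each pair. By Lemma \ref{realize}, $x$ is the symbol of a cycle $z$. Put $z_G=\hat z$.

We compute $(1\otimes\lambda)\Phi(x)$ from Lemma \ref{Phi}. Each $T_S$ contributes $Q_S$ and no Clifford factor. A pair $U_{S,s}U_{S',s'}$ contributes
\[ \sum_{i\in S,\ i'\in S'}\alpha_i\alpha'_{i'}\otimes e_{\min(i,s)}\,e_{\min(i',s')} . \]
By $(i)$, indices from different pairs form no inversions, so the sign (\ref{sign}) is a product over the pairs. Within a pair, $\min(i,s)$ equals $p_1$ if $i=p_1$, and lies in $\{p_2,p_3,p_4\}$ otherwise. The same holds for $\min(i',s')$ and the $q$'s. By $(ii)$, there is an inversion exactly when $i\ne p_1$ and $i'=q_1$. Since $\sum\alpha_i=0$, the pair contributes
\[ \Big(\sum_i\alpha_i\Big)\Big(\sum_{i'}\alpha'_{i'}\Big)-2\Big(\sum_{i\ne p_1}\alpha_i\Big)\alpha'_{q_1}=2\,\alpha_{p_1}\alpha'_{q_1}. \]
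Thus (\ref{evaluate}) gives
\[ v(z_G)=2^r\,W\Big(\prod Q_S\prod\alpha_{p_1}\alpha'_{q_1}\Big), \]
where the first product is over the components of degree 2 and the second is over the pairs. Modulo 2, the argument of $W$ is the STU expansion of $G$.
\eop

\section{Vassiliev invariants and cohomology of $CK$}\label{main}

\subsection{Nontriviality in even dimensions}

We first show that special forests detect all weight systems of even degree modulo 2. The reduction to one-branch trees is a familiar device; see Ng and Stanford \cite{NS}. Trees of degree 2 correspond to delta moves, whose finite type theory was studied by Stanford \cite{St}.

\begin{lem}\label{forest}
Let $W$ be an integer-valued weight system of even degree $n>0$ which takes some odd value. Then $W(G)$ is odd for some special forest $G$.
\end{lem}

\pf Among the forests on which $W$ is odd, choose one with the least number $c$ of components. In a forest with $c$ components, exchange two adjacent legs of different components. By STU, the value of $W$ changes by its value on a forest with $c-1$ components, which is even. So we may shuffle the legs of different components at will, keeping the order within each component, and $W$ remains odd.

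No component is a single chord. Otherwise we could shuffle its two ends next to each other, and $W$ would vanish.

By AS and IHX, every tree is an integer combination of \emph{one-branch} trees with the same legs, that is, trees whose trivalent vertices form a path. Hence we may assume that every component is one-branch.

Consider a component of degree $d$, with trivalent vertices $y_1,\dots,y_{d-1}$ along the path. For $1<i<d-1$, we \emph{cut at $y_i$} by applying STU at the leg adjacent to $y_i$. This gives a difference of two forests, in which $y_i$ has disappeared and its leg has been replaced by two adjacent legs.
\begin{itemize}
\item If $d$ is even, cutting at $y_2,y_4,\dots,y_{d-2}$ leaves only trees of degree 2.
\item If $d$ is odd, cutting at $y_3,y_5,\dots,y_{d-2}$ leaves trees of degree 2 and one tree of degree 3, with vertices $y_1,y_2$.
\end{itemize}
In the odd case, the legs of the tree of degree 3 occupy the places of four legs of the original component. These are the legs adjacent to $y_1,y_2,y_3$ if $d\ge5$, and all the legs if $d=3$. Call these four legs \emph{marked}.

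Before cutting, we shuffle. Since $n$ is even, the components of odd degree can be grouped into pairs $(C,C')$. Put different pairs in disjoint intervals. Within a pair, place first the legs of $C$ up to and including its first marked leg, then the legs of $C'$ up to and including its first marked leg, then the remaining legs of $C$, and finally the remaining legs of $C'$. The marked legs now satisfy both conditions of Definition \ref{special}.

Making all the cuts expresses our forest as an integer combination of special forests. On one of them $W$ is odd.
\eop

\begin{thm}\label{iff}
Let $v$ be a Vassiliev invariant of order $N\ge1$ of knots in an oriented 3-manifold $M^3$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $CK=CK_0$;
\item[$(b)$] $CK=CK_b$ and $M^3$ is simply connected;
\item[$(c)$] $CK=CK_b$ and $N=2$.
\end{itemize}
Then $v^{(n)}$ is a cocycle with nonzero class in $H^n(CK,D)$ if and only if $n=N$ and $N$ is even. In that case, its class in $H^n(CK)$ is also nonzero.
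\end{thm}

\pf By (\ref{delta}), $v^{(n)}$ is a relative coboundary when $n$ is odd. When $n$ is even, it is not a cocycle for $n<N$, and it is zero for $n>N$. This proves necessity. Now let $n=N=2k$. It suffices to find an absolute $n$-cycle on which $v$ is nonzero.

$(a)$ Choose an $n$-singular knot $K$ with $v(K)\ne0$, and a partition $P$ of its double points into pairs, numbered from 1 to $k$. Let $z(K,P)$ be the sum of the $2^k$ orderings of $K$ in which, for every $j$, the $j$th pair receives the labels $2j-1$ and $2j$. In $\del z(K,P)$, the term $\dd_{2j-1}$ of each ordering cancels the term $\dd_{2j}$ of the ordering with these two labels exchanged. So $z(K,P)$ is a cycle, and $v(z(K,P))=2^kv(K)\ne0$.

$(b)$ The weight system $W$ of $v$ is nonzero, and there are only finitely many chord diagrams of degree $n$. After multiplying $v$ by a nonzero rational number, we may assume that the values of $W$ are integers with no common factor. By Lemma \ref{forest}, $W(G)$ is odd for some special forest $G$. By Proposition \ref{cycle}, $v(z_G)$ is a power of 2 times an odd integer. In particular, it is not zero.

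$(c)$ Choose a 2-singular knot $K$ with $v(K)\neq0$. The double points divide $K$ into four arcs. If the two chords cross, select all four arcs. If not, select the two arcs which join distinct double points. Let $z$ be the sum of the based knots obtained by putting the base point on each selected arc in turn.

Let $x$ be either double point, and let $y$ be the other. A resolution of $x$ depends on the base point only through the loop at $y$ which contains it. Each loop at $y$ contains either no selected arc or exactly two. In the latter case, $x$ comes first in the natural ordering for one arc and second for the other. So the resolutions of $x$ cancel in $\del z$. Thus $z$ is a cycle, and $v(z)$ equals $4v(K)$ or $2v(K)$.
\eop

\begin{cor}\label{injective}
If $M^3$ is simply connected, then $\gamma:\V_{2k}/\V_{2k-1}\to H^{2k}(CK,D)$ is injective for both complexes and all $k\geq 1$.
\end{cor}

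In case $(b)$, simple connectivity gave us a weight system on ordinary chord diagrams, and so allowed us to discard forests containing a single chord. We do not know how to avoid it.

\begin{ques}
Does Theorem \ref{iff} hold for $CK_b$ when $\pi_1(M^3)\ne1$ and $N\ge4$?
\end{ques}

\subsection{Cup product in $H^*(CK_0)$}\label{cup}

Kofman and Lin introduced the algebra of Vassiliev invariants under the cup product. For $CK_0$ we can identify it, and this strengthens Corollary \ref{injective} from linear to algebraic independence.

\begin{thm}\label{poly}
Suppose $M^3$ is simply connected. The subalgebra of $H^*(CK_0)$ generated by Vassiliev invariants is the free commutative algebra on $\bigoplus_{k\ge1}\V_{2k}/\V_{2k-1}$.
\end{thm}

\pf Let $v_1,\dots,v_r$ have positive even orders $n_1,\dots,n_r$ with sum $2k$, and weight systems $W_1,\dots,W_r$. Let $K\in X^0_{2k}$ have chord diagram $G$. Iterating the cup product formula of \cite[Section 5.4]{KL} gives
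\begin{equation}\label{cupformula}
(v_1\cup\dots\cup v_r)(K)=\sum\sign(H_1,\dots,H_r)\,W_1(G|_{H_1})\cdots W_r(G|_{H_r}).
\end{equation}
The sum is over the partitions of the labels into sets $H_i$ of size $n_i$. The diagram $G|_H$ consists of the chords with labels in $H$. The sign is that of the permutation which lists $H_1,\dots,H_r$ in turn, each in increasing order.

Evaluate (\ref{cupformula}) on a cycle $z(K,P)$ from the proof of Theorem \ref{iff}$(a)$. If a partition of the chords separates some pair of $P$, then exchanging the two consecutive labels of this pair reverses the sign, so such terms cancel. The remaining partitions have sign $+1$.

Let $\mathcal P$ be the vector space with basis the pairs $(G,P)$, where $G$ is a chord diagram on a line and $P$ is a partition of its chords into pairs. Concatenation gives a product on $\mathcal P$, and summing over all ways to divide the pairs into two sets gives a coproduct. This makes $\mathcal P$ a connected cocommutative graded Hopf algebra, finite-dimensional in each degree and zero in odd degrees. For an invariant $v$ of even order with weight system $W$, define $\tilde v$ in the graded dual $\mathcal P^*$ by $\tilde v(G,P)=W(G)$. We have shown that
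\[ (v_1\cup\dots\cup v_r)(z(K,P))=2^k\,(\tilde v_1\cdots\tilde v_r)(G,P). \]
Hence any homogeneous polynomial relation among the cohomology classes also holds among the elements $\tilde v$.

By the Hopf--Leray theorem \cite{MM}, a connected commutative Hopf algebra over $\Q$ concentrated in even degrees is a polynomial algebra. So homogeneous elements of $\mathcal P^*$ of positive degree which are linearly independent modulo decomposables are algebraically independent. It remains to show that $\tilde v$ is indecomposable whenever $v$ has order $2k>0$. For this it is enough to find a primitive element of $\mathcal P$ on which $\tilde v$ is nonzero.

Choose a forest $G$ with $W(G)\ne0$ and with the least number $c$ of components. The first two paragraphs of the proof of Lemma \ref{forest}, with ``nonzero'' in place of ``odd'', show that every component has degree at least 2. Assign one strand to each leg. By STU, a component with legs $p_0,\dots,p_d$ equals, up to sign, a Lie monomial in which each of $t_{p_0p_1},\dots,t_{p_0p_d}$ occurs once. Let $\ell_1,\dots,\ell_c$ be these monomials, and regard their $2k$ letters as free variables.

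For each $i<c$, pair a letter of $\ell_i$ with a letter of $\ell_{i+1}$, using no letter twice. This is possible because each $\ell_i$ has at least two letters. Pair the remaining letters arbitrarily. Expanding $\ell_1\cdots\ell_c$ into words and joining the strands into a line gives an element $y\in\mathcal P$ with $\tilde v(y)=\pm W(G)\ne0$.

For a set $H$ of letters, consider the map which sends a word to its subword in $H$ tensored with its subword outside $H$. This is a component of the coproduct on the free algebra for which the letters are primitive. Lie monomials are primitive, so the map kills $\ell_1\cdots\ell_c$ unless the letters of each $\ell_i$ lie all in $H$ or all outside $H$. If $H$ is also a union of pairs, our choice of pairs then forces $H$ to be empty or to contain every letter. Therefore $y$ is primitive.
\eop

\begin{ques}
Does Theorem \ref{poly} hold for $CK_b$?
\end{ques}

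\section{Other cohomology classes of $CK(\R^3)$}\label{other}

Throughout this section, $M^3=\R^3$.

\subsection{Cocycles from ordered chord diagrams}

The two resolutions of a double point have the same ordered chord diagram. Hence every function of ordered chord diagrams is a cocycle on $CK_0$ and, through $\iota$, on $CK_b$. The next lemma gives a condition for it to be a relative cocycle.

\begin{lem}\label{isolated}
The chord diagram of a degenerate singular knot has an isolated chord.
\end{lem}

\pf For a double point $y$ of a singular knot $K$, smooth $K$ at $y$ according to its direction, resolve all other double points positively, and take the linking number of the resulting 2-component link. Let $L(K)$ be the sum of these numbers over all $y$. This is an invariant of singular knots, and $L(\dd_iK)$ is the number of chords which cross the $i$th chord of $K$. If $\dd_iK=0$, this number is zero.
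\eop

\begin{thm}\label{notonto}
For both complexes and every $n\ge3$, the map $\gamma:\V_n/\V_{n-1}\to H^n(CK,D)$ is not onto, and neither is its composite with the map to $H^n(CK)$. In particular, $H^{2k+1}(CK,D)\ne0$ for all $k\ge1$.
\end{thm}

\pf Put $u(K)=1$ if the chord diagram of $K$ has no isolated chord and the chords labeled 1 and 2 cross. Put $u(K)=0$ otherwise. By Lemma \ref{isolated}, $u$ is a relative cocycle. We construct an $n$-cycle in $CK_b$ on which $u$ equals 1 and every $v\in\V_n$ vanishes. Its image under $\iota$ then serves for $CK_0$.

We write chord diagrams on a line as words in which each letter occurs twice. For $x\in\mathcal F_m$, let $\overline x$ be the combination of such diagrams obtained by joining the strands, inserting the signs (\ref{sign}), and discarding diagrams with an isolated chord.

Suppose $x$ has a factor $T_{\{i,j,j+1\}}$ with $i<j$, and no other chord ends between the ends of this factor on strands $j$ and $j+1$. Then in computing $\overline x$ we may replace the factor by $\{\xi_{ij},\xi_{i,j+1}\}$. Indeed, the words $\xi_{ij}\xi_{j,j+1}$ and $\xi_{j,j+1}\xi_{i,j+1}$ produce isolated chords, while $\xi_{j,j+1}\xi_{ij}$ and $\xi_{i,j+1}\xi_{j,j+1}$ produce the same diagram with opposite signs.

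For $n=3$, put $T=T_{\{1,3,4\}}$ and
\[ x_3=U_{\{1,3,4\},2}=\xi_{12}T-T\xi_{12}+\xi_{23}T-T\xi_{23}+\xi_{24}T-T\xi_{24}. \]
The second and third terms produce isolated chords. The fourth and fifth produce the same diagrams, with orderings which differ by a 3-cycle, so they cancel. The first and last terms give
\[ \overline{x_3}=(abcabc+abcacb)-(abcabc+abcbac)=abcacb-abcbac . \]
For $n=4$, put $x_4=\xi_{13}^2\,T_{\{2,4,5\}}-T_{\{1,3,4\}}\,\xi_{25}^2$. Then
\[ \overline{x_4}=abcdab(cd+dc)-abcd(ab+ba)cd=abcdabdc-abcdbacd . \]
For $n\ge5$, obtain $x_n$ by multiplying $x_{n-2}$ on the right by $\xi_{m+1,m+2}^2$, where $m+1$ and $m+2$ are two new strands. This appends two crossing chords to each diagram.

By Lemma \ref{realize}, $x_n$ is the symbol of a cycle $z$. We have $\overline{x_n}=G-G'$, where the first two chords cross in $G$ but not in $G'$. So $u(\hat z)=1$. For $n=3$ and $n=4$, the diagrams $G$ and $G'$ differ by a rotation of the circle, through one and two steps respectively. By fact 3 of Subsection \ref{weights}, they are equal modulo 4T for every $n$. Hence $v(\hat z)=W(G)-W(G')=0$ for all $v\in\V_n$.
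\eop

\subsection{Cocycles from arbitrary knot invariants}

\begin{thm}\label{infinite}
For every odd $n\ge3$, the groups $H^n(CK_0,D)$ and $H^n(CK_0)$ are infinite-dimensional.
\end{thm}

\pf For distinct points $p_1,\dots,p_n$ of a directed circle, let $o(p_1,\dots,p_n)$ be the sign of a permutation which puts them in cyclic order. It is well defined because $n$ is odd. For $n=3$ this is the classical orientation cocycle of the circle; see \cite{Gh}. For $n+1$ distinct points,
\begin{equation}\label{orient}
\sum_{i=1}^{n+1}(-1)^{i+1}o(p_1,\dots,\widehat{p_i},\dots,p_{n+1})=0 .
\end{equation}
To see this, note that the left side is alternating in the points. When they are in cyclic order, it is an alternating sum of an even number of ones.

For $K\in X_n^0$, let $\varepsilon(K)$ be the average of $o(p_1,\dots,p_n)$ over the $2^n$ ways to choose a preimage $p_i$ of each double point $i$. For any knot invariant $\phi$, not necessarily of finite type, define
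\[ c_\phi(K)=\varepsilon(K)\,\phi^{(n)}(K). \]
This cochain vanishes on degenerate knots because $\phi^{(n)}$ does. If $K\in X_{n+1}^0$, then $\delta c_\phi(K)$ is $\phi^{(n+1)}(K)$ times an average of sums (\ref{orient}). So $c_\phi$ is a relative cocycle.

Let $J$ be a prime knot with unknotting number one, and let $A$ be a 1-singular long knot whose two resolutions are $J$ and the unknot. For a cyclic order $\omega$ of the labels $1,\dots,n$, tie $n$ copies of $A$ into a round circle and label them in the order $\omega$. Call the result $K_\omega$. Then $\varepsilon(K_\omega)=\sign(\omega)$, the sign of any permutation representing $\omega$. Put
\[ z_J=\sum_\omega\sign(\omega)K_\omega . \]

A copy of $A$ can be shrunk and slid through a nonsingular summand. Therefore $\dd_iK_\omega$ depends only on the cyclic order which $\omega$ induces on the labels other than $i$. There are $n-1$ places to insert $i$ into such a cyclic order, and the resulting signs alternate. Since $n-1$ is even, $\dd_iz_J=0$ for every $i$. So $z_J$ is a cycle, and
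\[ c_\phi(z_J)=\pm(n-1)!\sum_{j=0}^n(-1)^{j}\binom nj\phi(J^{\#j}), \]
where $J^{\#j}$ is the connected sum of $j$ copies of $J$.

Let $\phi_J$ be the invariant which equals 1 on $J$ and 0 on all other knots. Then $c_{\phi_J}(z_J)=\pm n!$, and $c_{\phi_J}(z_{J'})=0$ for $J'\ne J$. There are infinitely many choices of $J$, for example the twist knots. The corresponding classes are linearly independent in $H^n(CK_0)$, and hence in $H^n(CK_0,D)$.
\eop

\subsection{Remarks on the mirror map}

Let $K^*$ be the mirror image of an $n$-singular knot $K$. Kofman and Lin consider the maps $f(K)=K^*$ and $F(K)=(-1)^nK^*$. They show that the induced maps $f^*$ and $F^*$ fix all classes of Vassiliev invariants, and they ask whether either one is the identity \cite[Question 5.26]{KL}.

\begin{cor}
Let $n\ge3$ be odd. For both complexes, $F^*$ is not the identity on $H^n(CK,D)$ or on $H^n(CK)$. For $CK_0$, the same is true of $f^*$.
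\end{cor}

\pf The cocycle $u$ in the proof of Theorem \ref{notonto} depends only on the ordered chord diagram. So $F^*[u]=-[u]$, and $[u]\ne0$. Now let $J$ be the right-handed trefoil. The cycle $f(z_J)$ is a cycle $z_{J^*}$ for the left-handed trefoil. Thus $c_{\phi_J}$ is nonzero on $z_J$ and zero on $f(z_J)$, so $f^*$ does not fix its class.
\eop

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan. On the Vassiliev knot invariants. \emph{Topology} 34 (1995), 423--472.

\bibitem{BL} J.~Birman and X.-S.~Lin. Knot polynomials and Vassiliev's invariants. \emph{Invent. Math.} 111 (1993), 225--270.

\bibitem{DT} N.~Dobrinskaya and V.~Turchin. Homology of non-$k$-overlapping discs. \emph{Homology Homotopy Appl.} 17 (2015), 261--290.

\bibitem{FRS} R.~Fenn, C.~Rourke and B.~Sanderson. James bundles and applications. Preprint, 1996.

\bibitem{Gh} \'E.~Ghys. Groups acting on the circle. \emph{Enseign. Math.} 47 (2001), 329--407.

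\bibitem{Hu} M.~Hutchings. Integration of singular braid invariants and graph cohomology. \emph{Trans. Amer. Math. Soc.} 350 (1998), 1791--1809.

\bibitem{KL} I.~Kofman and X.-S.~Lin. Vassiliev invariants and the cubical knot complex. \emph{Topology} 42 (2003), 83--101. arXiv:math/0010009.

\bibitem{MP} S.~Matveev and M.~Polyak. Cubic complexes and finite type invariants. \emph{Geom. Topol. Monogr.} 4 (2002), 215--233.

\bibitem{MM} J.~Milnor and J.~Moore. On the structure of Hopf algebras. \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem{NS} K.~Y.~Ng and T.~Stanford. On Gusarov's groups of knots. \emph{Math. Proc. Cambridge Philos. Soc.} 126 (1999), 63--76.

\bibitem{St} T.~Stanford. Braid commutators and delta finite-type invariants. arXiv:math/9907071.

\bibitem{V} V.~A.~Vassiliev. Cohomology of knot spaces. In \emph{Theory of Singularities and its Applications}, Adv. Soviet Math. 1, Amer. Math. Soc., 1990, 23--69.

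\end{thebibliography}

\end{document}
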